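\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vd}{Vd}

\begin{document}

\title{Large deviations for the pseudospectrum of the Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle at speed $N^2$ for the eigenvalues of a complex Ginibre matrix $G$ together with the function $N^{-1}\log_+\|(z-G)^{-1}\|$. Given the eigenvalues, a profile $h$ costs $\frac2\pi\int h$, and the limiting spectral measure $\mu$ enters only through the constraint $\Delta h\ge-2\pi\mu$. We deduce the exact rate of the probability that a pseudospectrum covers a given compact set. For small obstacles in the bulk, the resulting optimization problem is dual to the one for zeros of Gaussian polynomials. For centered disks we solve it explicitly.
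\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be an $N\times N$ matrix of independent centered complex Gaussians of variance $1/N$, and write $\mu_X$ for the empirical eigenvalue measure of a matrix $X$. By the circular law \cite{G}, $\mu_G$ converges to the uniform probability measure $\mu_0$ on the open unit disk $D$. For a measure $\mu$ put
\[
u_\mu(z):=\int\log|z-w|\,d\mu(w),\qquad \Sigma(\mu):=\int u_\mu\,d\mu .
\]
Hiai and Petz \cite{HP} (and Ben Arous and Zeitouni \cite{BZ} for real entries) proved a large deviation principle (LDP) for $\mu_G$ at speed $N^2$. In the complex case the rate function is
\[
\I[\mu]:=\int|z|^2\,d\mu-\Sigma(\mu)-\tfrac34 .
\]
Armstrong, Serfaty and Zeitouni \cite{ASZ} used it to describe the eigenvalues when too many of them lie in a given region, by way of an obstacle problem. Later work treats holes of various shapes \cite{AR,Ch}, half-plane constraints \cite{EG} and extreme eigenvalues \cite{BLO,Han}.

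These results concern eigenvalues only. For a non-normal matrix, stability under perturbation and transient growth are governed instead by the \emph{pseudospectra} \cite{TE}
\[
\Lambda_\ep(X):=\{z\in\C:\ \|(z-X)^{-1}\|\ge1/\ep\},
\]
where the norm is infinite at eigenvalues. For $G$, much is known at one point $z$ and about typical behavior. One has $\P[z\in\Lambda_\ep(G)]\le N^2\ep^2$, which bounds the mean area of $\Lambda_\ep(G)$ \cite{BKMS}. The law of the condition number of an eigenvalue is known, also given the spectrum \cite{CM,BD}. See \cite{BBP} for resolvent entries and \cite{CGT} for the resolvent outside $D$. We know of no earlier large deviation theory for the pseudospectrum as a subset of the plane. For example, the bound above gives only $N^2\ep^2$ for the probability that $\Lambda_\ep(G)$ covers a fixed disk, and we will see that the true exponent of $\ep$ is proportional to $N$.

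In this paper we supply such a theory. All exponentially small pseudospectra of $X$ are recorded by the function
\[
h_X(z):=\frac1N\log_+\|(z-X)^{-1}\|,
\]
since $\Lambda_{e^{-tN}}(X)=\{h_X\ge t\}$ for $t>0$. Let $\P_\lambda$, for $\lambda\in\C^N$, be the law of $\diag(\lambda)+T$, where $T$ is strictly upper triangular with independent centered complex Gaussian entries of variance $1/N$. Up to unitary conjugation this is the law of $G$ given its eigenvalues. It is also the triangular model of Dykema and Haagerup \cite{DH}. For a probability measure $\mu$ define
\[
\cH(\mu):=\{h\in L^1(\C):\ h\ge0,\ \Delta h\ge-2\pi\mu\},\qquad
\J_\mu[h]:=\begin{cases}\frac2\pi\int_\C h&\text{if }h\in\cH(\mu),\\ +\infty&\text{otherwise.}\end{cases}
\]
Integrals with no measure indicated are with respect to area, and $|K|$ is the area of $K$. The space $\mathcal P(\C)$ of probability measures carries the weak topology.

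\begin{thm}\label{T1}
\textup{(i)} Let $\lambda^N\in\C^N$ be deterministic vectors with uniformly bounded entries, whose empirical measures converge to $\mu$. Under $\P_{\lambda^N}$, the function $h_X$ satisfies an LDP in $L^1_\loc(\C)$ with speed $N^2$ and good rate function $\J_\mu$.

\textup{(ii)} The pair $(\mu_G,h_G)$ satisfies an LDP in $\mathcal P(\C)\times L^1_\loc(\C)$ with speed $N^2$ and good rate function $\I[\mu]+\J_\mu[h]$.
\end{thm}

Part (ii) extends the theorem of Hiai and Petz. Part (i) requires no separation of the eigenvalues. It applies to the singular measures of \cite{ASZ}, and even to nilpotent $X$.

We next condition on the pseudospectrum. A function in $\cH(\mu)$ is locally a difference of subharmonic functions. Its averages over small disks therefore converge quasi-everywhere (q.e.), that is, outside a set of capacity zero, and we always use this representative. For an \emph{obstacle} $\psi:\C\to[0,\infty)$, by which we mean an upper semicontinuous function of compact support, let
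\begin{equation}\label{e.R}
\cR(\psi):=\inf\{\I[\mu]+\J_\mu[h]:\ h\ge\psi\ \text{q.e.}\}.
\end{equation}
The main example is $\psi=t\one_K$ with $K$ compact, for which $h_G\ge\psi$ means $K\subseteq\Lambda_{e^{-tN}}(G)$. For compactly supported $\gamma\in\mathcal P(\C)$ let
\[
\Z[\gamma]:=\sup_{z\in\C}\big(2u_\gamma(z)-|z|^2\big)-\Sigma(\gamma)+\tfrac34 .
\]
We write $B_r$ for the closed disk of radius $r$ about $0$.

\begin{thm}\label{T2}
For every obstacle $\psi$,
\[
\lim_{N\to\infty}N^{-2}\log\P[h_G\ge\psi\text{ everywhere}]=-\cR(\psi).
\]
The infimum in \eqref{e.R} is attained, and all minimizers have the same measure $\widehat\mu$. Conditionally on $h_G\ge\psi$, we have $\mu_G\to\widehat\mu$ in probability. Moreover, for each $r<1$ there is $t_0>0$ such that the following hold whenever $\supp\psi\subseteq B_r$ and $\psi\le t_0$.
\begin{enumerate}
\item[(a)] $\cR(\psi)=\max_\gamma\big(2\int\psi\,d\gamma-\Z[\gamma]\big)$, and $\widehat\mu$ is the only maximizer.
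\item[(b)] If $\psi=t\one_K$ with $t>0$, then the restriction of $\widehat\mu$ to $\C\setminus\partial K$ has density $\frac1\pi\one_V$ for some set $V$. If $K$ has positive capacity, then $\widehat\mu(\partial K)>0$.
\end{enumerate}
\end{thm}

The functional $\Z$ comes from a different model. It is the Zeitouni--Zelditch functional \cite{ZZ} governing the zeros of the Gaussian polynomial $\sum_{k\le N}\xi_k(\sqrt Nz)^k/\sqrt{k!}$, and it produces the forbidden regions found by Ghosh and Nishry \cite{GN} (see also \cite{NW}). By (a), the cost of a Ginibre pseudospectrum is its Legendre transform. In Section~\ref{s.ex} we solve \eqref{e.R} for all centered disks and all $t$, and in the bulk $\widehat\mu$ is an overcrowding measure of \cite{GN}. We also find, for instance, that
\[
\P\big[\overline D\subseteq\Lambda_{e^{-tN}}(G)\big]=\exp\big(-(e^{2t}-\tfrac34+o(1))N^2\big)\qquad\text{for }t\ge\tfrac12 .
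\]

Between the polynomial and exponential scales, the shape of the set does not matter.

\begin{thm}\label{T3}
Let $K\subseteq D$ be compact with $|K|>0$, and let $\ep=\ep_N$ satisfy $\log N\ll\log(1/\ep)\ll N$. Then both $\P[K\subseteq\Lambda_\ep(G)]$ and $\P\big[|\Lambda_\ep(G)|\ge|K|\big]$ are of the form $\ep^{(2/\pi+o(1))|K|N}$.
\end{thm}

The proofs rest on an exact formula that exchanges the spectrum of $X$ with that of a rank one perturbation $X+bc$. The ratio of the two characteristic polynomials measures the resolvent of $X$, and the difference between the second moments of the two spectra is $\frac2\pi$ times the integral of its logarithm. Passing from residues to zeros, as we do, is a standard device for rank one perturbations; see \cite{F,Ko}. The arguments use the complex Gaussian law, and we make no claim about other entry distributions.

\section{The proofs}

\subsection{An exchange formula}

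Let $\|\cdot\|_2$ be the Frobenius norm. For a matrix $X$ with eigenvalues $\lambda\in\C^N$, put $\cD(X):=\|X\|_2^2-|\lambda|^2$. Put also $\Vd(\lambda):=\prod_{i<j}|\lambda_i-\lambda_j|^2$. We use the integration formula for the Schur decomposition \cite[\S6.3]{HKPV}. It states that if $\varphi,H\ge0$ are measurable and $H$ is invariant under unitary conjugation, then
\begin{equation}\label{e.schur}
\int\Big(\sum_\lambda\varphi(\lambda)\Big)H(X)\,dX=C_N\int\varphi(\lambda)H(\diag\lambda+T)\Vd(\lambda)\,d\lambda\,dT,
\end{equation}
where the sum runs over the orderings of the eigenvalues of $X$. In particular, the description of $G$ by $\P_\lambda$ holds for any measurable choice of ordering.

We also use the principle of descent and the lower envelope theorem \cite[Theorems I.6.8, I.6.9]{ST}. If $\mu_k\to\mu$ with supports in a fixed compact set, then $u_{\mu_k}\to u_\mu$ in $L^1_\loc$, $\limsup u_{\mu_k}=u_\mu$ q.e., and
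\begin{equation}\label{e.desc}
\limsup_k\max_K(u_{\mu_k}-f)\le\max_K(u_\mu-f)
\end{equation}
for $K$ compact and $f$ real-valued and lower semicontinuous.

If $p$ is the characteristic polynomial of $X$, then
\[
Nh_X+\log|p|=\log\max\{|p|,\|\adj(z-X)\|\}
\]
is subharmonic. Since $h_X$ vanishes for $|z|\ge\|X\|+1$, we conclude that $h_X\in\cH(\mu_X)$.

Below, $b$ is a column vector and $c$ a row vector in $\C^N$. Let $Y$ be upper triangular with distinct diagonal entries $\zeta_1,\dots,\zeta_N$. It is diagonalized by a unipotent upper triangular matrix. We denote the columns of that matrix by $r_i$ and the rows of its inverse by $\ell_i$. Thus $\ell_i$ is a left eigenvector, with $i$th coordinate $1$ and all earlier coordinates $0$. Write
\[
p(z):=\prod_j(z-\lambda_j),\qquad q(z):=\prod_j(z-\zeta_j),\qquad \rho_i:=\frac{p(\zeta_i)}{q'(\zeta_i)} .
\]

\begin{lem}\label{l.ex}
Let $\Theta\ge0$ be measurable, with $\Theta(UXU^*,Ub,cU^*)=\Theta(X,b,c)$ for unitary $U$. For almost every $\lambda\in\C^N$,
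\begin{equation}\label{e.ex}
\E_\lambda\iint\Theta(X,b,c)\,db\,dc=\frac1{N!}\int_{\C^N}\E_\zeta\int\Theta(X,b,c)\,e^{-N(\cD(X)-\cD(Y))}\frac{db}{\prod_i|\ell_ib|^2}\,d\zeta .
\end{equation}
On the right side $Y$ has law $\P_\zeta$, and
\begin{equation}\label{e.c}
c:=\sum_i\frac{\rho_i}{\ell_ib}\,\ell_i,\qquad X:=Y-bc .
\end{equation}
This matrix $X$ has characteristic polynomial $p$.
\end{lem}

\begin{proof}
For any $c$,
\[
\det(z-Y+bc)=q(z)\Big(1+\sum_i\frac{(\ell_ib)(cr_i)}{z-\zeta_i}\Big).
\]
So if no $\ell_ib$ vanishes, the map $c\mapsto p:=\det(z-Y+bc)$ is an affine bijection onto the monic polynomials of degree $N$. It is determined by $p(\zeta_i)=q'(\zeta_i)(\ell_ib)(cr_i)$, and its inverse is \eqref{e.c}. The map $c\mapsto(cr_i)_i$ has Jacobian $1$. The map from the coefficients of $p$ to the values $p(\zeta_i)$ has real Jacobian $\Vd(\zeta)$, while $\prod|q'(\zeta_i)|^2=\Vd(\zeta)^2$. Hence, with $dp$ the Lebesgue measure on coefficients,
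\begin{equation}\label{e.jac}
dc=\frac{dp}{\Vd(\zeta)\prod_i|\ell_ib|^2}.
\end{equation}
The map $\lambda\mapsto p$ is $N!$-to-one, with real Jacobian $\Vd(\lambda)$.

Let $H:=\Theta e^{-N\cD(X)}$, and compute $\int(\sum_\lambda\varphi(\lambda))H\,dX\,db\,dc$ in two ways. By \eqref{e.schur} it equals
\[
C_N\int\varphi(\lambda)\Vd(\lambda)\Big[\int H(\diag\lambda+T,b,c)\,dT\,db\,dc\Big]d\lambda .
\]
Alternatively, substitute $X=Y-bc$, apply \eqref{e.schur} to $Y$ with the constant function $1/N!$, and use \eqref{e.jac}. The factor $\Vd(\zeta)$ cancels, and with $Y=\diag\zeta+T$ we get
\[
C_N\int\varphi(\lambda)\Vd(\lambda)\Big[\frac1{N!}\int H(Y-bc,b,c)\frac{d\zeta\,dT\,db}{\prod_i|\ell_ib|^2}\Big]d\lambda .
\]
Since $\varphi$ is arbitrary, the brackets agree almost everywhere. This is \eqref{e.ex}, because $\cD(\diag\lambda+T)=\|T\|_2^2$.
\end{proof}

\subsection{An exponential moment bound}

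All our upper bounds come from one nonasymptotic inequality for
\[
S(X):=\int_\C\log_+\frac{\|(z-X)^{-1}\|}{eN}.
\]

\begin{prop}\label{p.up}
For every $\lambda\in\C^N$ and $R\ge1$,
\[
\E_\lambda\Big[\exp\Big(\frac{2N}\pi S(X)\Big)\one_{\{\|X\|<R\}}\Big]\le(7NR)^{2N}.
\]
\end{prop}

\begin{proof}
Fix $X$, and let $b,c$ be independent and uniform in the unit ball of $\C^N$. Let $\zeta$ be the eigenvalues of $Y=X+bc$, so that $q/p=1-f$ with $f(z):=c(z-X)^{-1}b$. Both spectra lie in $B_L$ with $L:=\|X\|+1$. For $w\in B_L$, the integral of $\log|z-w|$ over $z\in B_L$ is $\frac\pi2|w|^2$ plus a constant. Therefore
\[
|\zeta|^2-|\lambda|^2=\frac2\pi\int_{B_L}\log|1-f| .
\]
Averaging over the phase of $b$ turns $\log|1-f|$ into $\log_+|f|$. The variable $|b_1|^2$ has the $\mathrm{Beta}(1,N)$ law, so $\E\log|b_1|^2=-\sum_{k\le N}1/k\ge-\log(eN)$. By unitary invariance of $c$ and then of $b$, we obtain $\E\log|cAb|\ge\log(\|A\|/(eN))$ for every matrix $A$. Hence $\E(|\zeta|^2-|\lambda|^2)\ge\frac2\pi S(X)$. Also $\E\|Y\|_2^2\le\|X\|_2^2+1$. Jensen's inequality gives
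\begin{equation}\label{e.jensen}
\E_{b,c}\,e^{N(\cD(X)-\cD(X+bc))}\ge\exp\Big(\frac{2N}\pi S(X)-N\Big).
\end{equation}

Apply Lemma~\ref{l.ex} with $\Theta=e^{N(\cD(X)-\cD(X+bc))}\one_{\{\|X\|<R,\ \|b\|\le1,\ \|c\|\le1\}}$. On the right side of \eqref{e.ex} the exponentials cancel. The variables $x_i:=\ell_ib$ satisfy $dx=db$. Where $\Theta\ne0$ we have $\|Y\|\le R+1$ and, since $\rho_i=x_i\,cr_i$,
\[
|\rho_i|/\|r_i\|\le|x_i|\le\|\ell_i\| .
\]
Moreover $q'(\zeta_i)r_i\ell_i=\adj(\zeta_i-Y)$ has norm at most $(2R+2)^N$. So the integral of $|x_i|^{-2}$ over the allowed annulus is at most
\[
2\pi\log_+\frac{\|r_i\|\|\ell_i\|}{|\rho_i|}\le2\pi\log_+\frac{(2R+2)^N}{|p(\zeta_i)|}\le2\pi\sum_j\log_+\frac{2R+2}{|\zeta_i-\lambda_j|}.
\]
The last expression has integral $\pi^2N(2R+2)^2$ over $\zeta_i\in\C$. The unit ball has volume $\pi^N/N!$, so by \eqref{e.jensen} the expectation in the statement is at most
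\[
e^N\Big(\frac{N!}{\pi^N}\Big)^2\frac{(\pi^2N(2R+2)^2)^N}{N!}\le(7NR)^{2N}
\]
for almost every $\lambda$. The integrand is lower semicontinuous in $X$, so Fatou's lemma extends the bound to every $\lambda$.
\end{proof}

We will take $R=N$. The event $\|X\|\ge N$ has probability at most $e^{-N^3/3}$ for large $N$, both for $G$ and under $\P_\lambda$ with bounded entries $\lambda_i$, by the chi-square tail of the Frobenius norm. In either setting we obtain, for $s\ge0$,
\begin{equation}\label{e.tail}
\P[S(X)\ge s]\le(7N^2)^{2N}e^{-2Ns/\pi}+e^{-N^3/3}.
\end{equation}
Note also that
\begin{equation}\label{e.Sh}
\int_{B_L}h_X\le\frac{S(X)}N+\frac{\pi L^2\log(eN)}N .
\end{equation}

\subsection{Construction of a prescribed pseudospectrum}

Call $(\mu,\nu)$ a \emph{regular pair} if both are compactly supported probability measures, $\nu$ has a bounded density, and $u_\nu\ge u_\mu$ everywhere. Then $h:=u_\nu-u_\mu$ belongs to $\cH(\mu)$. Outside a disk containing both supports, $h$ is harmonic, nonnegative and zero at infinity, so it vanishes there. Integrating by parts,
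\begin{equation}\label{e.mom}
\frac2\pi\int h=\int|z|^2\,d(\nu-\mu).
\end{equation}

\begin{prop}\label{p.low}
Let $(\mu,\nu)$ be a regular pair supported in $B_a$, where $a\ge1$, and let $h=u_\nu-u_\mu$. For $\eta>0$ let $\cE$ be the set of $N\times N$ matrices $X$ such that
\[
\|h_X-h\|_{L^1(B_a)}\le\eta\qquad\text{and}\qquad\|\adj(z-X)\|\ge e^{Nu_\nu(z)}\ \text{ for all }z\in B_a .
\]
If the empirical measures of $\lambda^N\in B_a^N$ converge to $\mu$, then
\[
\liminf_{N\to\infty}N^{-2}\log\P_{\lambda^N}[\cE]\ge-\frac2\pi\int h .
\]
\end{prop}

The second condition in the definition of $\cE$ implies the pointwise bound
\begin{equation}\label{e.point}
h_X\ge u_\nu-u_{\mu_X}\quad\text{on }B_a .
\end{equation}

\begin{proof}
We bound the right side of \eqref{e.ex} from below, with $\Theta=\one_{\{X\in\cE,\ \|b\|\le N,\ \|c\|\le N\}}$. The set $\cE$ is closed, by Fatou's lemma, so $\P_\lambda[\cE]$ is upper semicontinuous in $\lambda$. After a slight move of $\lambda=\lambda^N$, at the price of an additive error $e^{-N^3}$, we may thus assume that \eqref{e.ex} holds at $\lambda$.

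Fix a small $\delta>0$, and let $M:=\lfloor\delta N\rfloor$ and $n:=N-M$. We place $n$ of the points $\zeta_i$ according to $\nu$, and the other $M$ on a distant ring whose purpose is to make the residues $\rho_i$ small. Constants $C$ depend only on $a$. We take $N$ large given $\delta$, and all $o(\cdot)$ terms are uniform over the configurations constructed.

\smallskip
\emph{Step 1: the inner points.} Sample $\zeta_1,\dots,\zeta_n$ independently from $\nu$. With probability tending to $1$, their empirical measure is within $o(1)$ of $\nu$, their mutual distances are at least $2N^{-2}$, and
\begin{gather}
\sum_{i<j\le n}\log\Big(1+\frac1{N|\zeta_i-\zeta_j|^2}\Big)\le N^{3/2},\label{e.pairs}\\
\sum_{j\le n}\log\max\{|z-\zeta_j|,N^{-2}\}\ge nu_\nu(z)-N^{3/4}\quad\text{for all }z\in B_a .\notag
\end{gather}
Indeed, the density of $\nu$ is bounded, so the separation follows from a union bound and the sum in \eqref{e.pairs} has mean $O(N\log N)$. In the last sum each term is $O(\log N)$, is $N^2$-Lipschitz in $z$, and has mean at least $u_\nu(z)$. So Hoeffding's inequality on an $N^{-3}$-net applies.

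The configurations with these properties have Lebesgue measure at least $e^{-O(N)}$. Fix one of them and let $q_1(z):=\prod_{j\le n}(z-\zeta_j)$. If $z\in B_a$ and $\zeta_i$ is the point nearest to $z$, then all the others are at distance at least $N^{-2}$ from $z$. Therefore
\begin{equation}\label{e.near}
\prod_{j\le n,\ j\ne i}|z-\zeta_j|\ge\exp\big(nu_\nu(z)-o(N)\big).
\end{equation}
By \eqref{e.desc}, $|p|\le\exp(Nu_\nu+o(N))$ on $B_a$. Since $u_\nu\le\log(2a)$ there, the residues $\alpha_i:=p(\zeta_i)/q_1'(\zeta_i)$ of $f:=p/q_1$ satisfy $|\alpha_i|\le(3a)^M$.

\smallskip
\emph{Step 2: the ring.} Let $P$ be any polynomial of degree less than $M$ with coefficients of modulus at most $(12a)^{-M}$, and set
\[
q_2(z):=f(z)-\sum_{i\le n}\frac{\alpha_i}{z-\zeta_i}-(10a)^M+P(z).
\]
This is a monic polynomial of degree $M$. We let $\zeta_{n+1},\dots,\zeta_N$ be its zeros, so that $q=q_1q_2$. On the annulus $8a\le|z|\le12a$,
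\[
q_2=f-(10a)^M+O((4a)^M),\qquad q_2'=f'+O((4a)^M).
\]
Because $u_\mu=u_\nu$ outside $B_a$, we have uniformly on this annulus
\[
|f|^{1/M}\to e^{u_\mu}\in[\,|z|-a,\ |z|+a\,],\qquad\frac{f'}{Mf}\to\int\frac{d\mu(w)}{z-w}.
\]
The last integral has modulus at least $1/(13a)$, since $\operatorname{Re}\frac z{z-w}\ge\frac{|z|}{|z|+a}$.

The maximum principle on $B_{8a}$ now gives
\begin{equation}\label{e.q2}
q_2=-(10a)^M(1+o(1))\quad\text{on }B_{8a}.
\end{equation}
On $|z|=12a$ we have $|q_2-f|<|f|$, and $f$ has winding number $M$. Thus all zeros of $q_2$ lie in the annulus. At each of them $f=(10a)^M(1+o(1))$, so $|q_2'|\ge M(10a)^M/(14a)\ge1$. Since $\rho_i=\alpha_i/q_2(\zeta_i)$ for $i\le n$ and $\rho_i=f(\zeta_i)/q_2'(\zeta_i)$ for $i>n$, we get
\begin{equation}\label{e.res}
|\rho_i|\le2(3/10)^M\quad(i\le n),\qquad|\rho_i|\le15a/M\quad(i>n).
\end{equation}

The quantity $\Vd(\zeta_{n+1},\dots,\zeta_N)=\prod_{i>n}|q_2'(\zeta_i)|$ lies between $1$ and $(24a)^{M^2}$. It is the Jacobian from zeros to coefficients. So as $P$ and the inner points vary, $\zeta$ fills a set $\Omega\subseteq\C^N$ of measure at least $e^{-C\delta N^2}$. The lower bound on $\Vd$ controls the pairs on the ring, and with \eqref{e.pairs} it gives
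\begin{equation}\label{e.allpairs}
\sum_{i<j\le N}\log\Big(1+\frac1{N|\zeta_i-\zeta_j|^2}\Big)\le C\delta N^2\qquad(\zeta\in\Omega).
\end{equation}
By \eqref{e.mom}, \eqref{e.q2} and the $L^1$ convergence of potentials, we also have on $\Omega$
\begin{equation}\label{e.Om}
|\zeta|^2-|\lambda|^2\le N\Big(\frac2\pi\int h+C\delta\Big),\qquad\big\|N^{-1}\log|q/p|-h\big\|_{L^1(B_a)}\le C\delta .
\end{equation}

\smallskip
\emph{Step 3: the remaining variables.} Fix $\zeta\in\Omega$ and let $Y$ have law $\P_\zeta$. Independently, let $b$ have independent centered complex Gaussian coordinates, of variance $1/N$ for the first $n$ and $1/M$ for the last $M$. We claim that with probability at least $1/2$,
\begin{equation}\label{e.good}
\begin{gathered}
\|b\|\le C,\qquad\|c\|\le C\sqrt M,\qquad\|Y\|_2\le C\sqrt N,\qquad\int_{B_a}h_Y\le\delta,\\
\min_i\frac{|\ell_ib|}{\|\ell_i\|}\ge N^{-2},\qquad\prod_i|\ell_ib|^2\le e^{C\delta N^2}.
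\end{gathered}
\end{equation}
The bounds on $b$ and $\|Y\|_2$ follow from Markov's inequality, and that on $h_Y$ from \eqref{e.tail} and \eqref{e.Sh}. Given $Y$, the variable $\ell_ib/\|\ell_i\|$ is complex Gaussian with variance in $[1/N,1]$. A union bound gives the estimate on the minimum. For $i>n$ the variance is exactly $1/M$, because $\ell_i$ is supported on the last $M$ coordinates. A standard complex Gaussian $\xi$ has $\E|\xi|^{-1}=\sqrt\pi$, so \eqref{e.c} and \eqref{e.res} give $\E\|c\|\le C\sqrt M$.

For the product we use a computation of Chalker and Mehlig \cite{CM}. The coordinates of $\ell_i$ satisfy $(\zeta_i-\zeta_j)\ell_{ij}=\sum_{i\le k<j}\ell_{ik}Y_{kj}$ for $j>i$. Taking expectations one column at a time,
\[
\E\|\ell_i\|^2=\prod_{j>i}\Big(1+\frac1{N|\zeta_i-\zeta_j|^2}\Big).
\]
By Jensen's inequality and \eqref{e.allpairs}, $\E\sum_i\log(1+|\ell_ib|^2)\le C\delta N^2$. Markov's inequality completes the proof of the claim.

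\smallskip
\emph{Step 4: conclusion.} We check that \eqref{e.good} forces $X=Y-bc\in\cE$ when $\delta$ is small. The identities
\[
(z-X)^{-1}=(z-Y)^{-1}-\frac qp\,(z-Y)^{-1}bc\,(z-Y)^{-1},\qquad\frac qp=1-c(z-X)^{-1}b
\]
show that
\[
\big|h_X-N^{-1}\log_+|q/p|\big|\le2h_Y+CN^{-1}\log N .
\]
As $h\ge0$, \eqref{e.Om} gives $\|h_X-h\|_{L^1(B_a)}\le C\delta$. The first identity also yields $\adj(z-X)b=\adj(z-Y)b$, whence
\[
\ell_i\adj(z-X)b=\frac{q(z)}{z-\zeta_i}\,\ell_ib .
\]
For $z\in B_a$ choose $i$ as in \eqref{e.near}. By \eqref{e.q2}, \eqref{e.good} and $u_\nu\le\log(2a)$,
\[
\|\adj(z-X)\|\ge(10a)^Me^{nu_\nu(z)-o(N)}\ge5^Me^{Nu_\nu(z)-o(N)}\ge e^{Nu_\nu(z)} .
\]
Thus $\Theta=1$ under \eqref{e.good}.

Finally, \eqref{e.good} gives $\|X\|_2^2-\|Y\|_2^2\le C\sqrt\delta N$. With \eqref{e.Om} this yields
\[
\cD(X)-\cD(Y)\le N\Big(\frac2\pi\int h+C\sqrt\delta\Big).
\]
The density of $b$ is at most $N^N$, so the right side of \eqref{e.ex} is at least $\exp\big(-N^2(\frac2\pi\int h+C\sqrt\delta)\big)$. The left side is at most $e^{O(N\log N)}\P_\lambda[\cE]$. Now let $\delta\to0$.
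\end{proof}

The next lemma reduces general profiles to regular pairs.

\begin{lem}\label{l.app}
Let $h\in\cH(\mu)$.
\begin{enumerate}
\item[(a)] If $\mu$ has compact support, there are regular pairs $(\mu,\nu_k)$ such that $u_{\nu_k}-u_\mu\to h$ in $L^1(\C)$ and $u_{\nu_k}-u_\mu\ge h-1/k$ q.e.
\item[(b)] If $\I[\mu]<\infty$, there are $\mu_L$ supported in $B_L$ and $h_L\in\cH(\mu_L)$ such that $0\le h_L\le h$ and $h_L=h$ inside $B_L$. As $L\to\infty$, they satisfy $\mu_L\to\mu$ and $\limsup\I[\mu_L]\le\I[\mu]$.
\item[(c)] For every obstacle $\psi$, the number $\cR(\psi)$ is finite. It is the infimum of
\[
\I[\mu]+\J_\mu[u_\nu-u_\mu]=\int|z|^2\,d\nu-\Sigma(\mu)-\tfrac34
\]
over regular pairs with $u_\nu>u_\mu+\psi$ at every point of $\supp\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Outside $\supp\mu$ the function $h$ is subharmonic and integrable, so it tends to $0$ at infinity. Hence $(h-1/k)_+$ has compact support. The function
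\[
u_\mu+(h-1/k)_+=\max\{u_\mu,\ u_\mu+h-1/k\}
\]
is subharmonic and equals $u_\mu$ near infinity. It is therefore the potential of a compactly supported probability measure. Convolve this measure with a narrow radial bump, which can only raise its potential.

(b) Let $\mu_L$ be obtained by sweeping the part of $\mu$ outside $B_L$ onto $\partial B_L$. Then $u_{\mu_L}=u_\mu+g_L-c_L$. Here $g_L\ge0$ is the Green potential of that part in $\C\setminus B_L$, extended by zero, and $c_L=\int\log_+(|w|/L)\,d\mu\to0$. Put $h_L:=(h-g_L)_+$. Then $u_{\mu_L}+h_L=\max\{u_{\mu_L},u_\mu+h-c_L\}$ is subharmonic, so $h_L\in\cH(\mu_L)$. Sweeping decreases the second moment, and two uses of $u_{\mu_L}\ge u_\mu-c_L$ give $\Sigma(\mu_L)\ge\Sigma(\mu)-2c_L$.

(c) Let $\mu^*,\nu^*$ be uniform on two concentric circles, the inner one surrounding $\supp\psi$, with ratio of radii $e^{1+\max\psi}$. Then $h^*:=u_{\nu^*}-u_{\mu^*}\ge\psi+1$ on $\supp\psi$, so $\cR(\psi)<\infty$.

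Take any competitor of finite cost in \eqref{e.R}. Mix it with a small multiple of $(\mu^*,h^*)$, using the convexity of $\I$, and then apply (b) and (a). With an arbitrarily small increase in cost, we obtain a regular pair with $u_\nu\ge u_\mu+\psi+2\kappa$ q.e.\ on $\supp\psi$, for some $\kappa>0$. The set
\[
F:=\{z\in\supp\psi:\ u_\mu+\psi+\kappa\ge u_\nu\}
\]
is compact and has capacity zero. If it is empty we are done.

Otherwise let $\sigma$ be the equilibrium measure of a thin closed neighborhood of $F$. On $F$ we have $u_\sigma=\Sigma(\sigma)=:-A$, and $A\to\infty$ as the neighborhood shrinks. With $s:=A^{-2/3}$, put
\[
\mu':=(1-s)\mu+s\sigma,\qquad\nu':=(1-s)\nu+s\,\sigma*\mu_0 .
\]
This pair is regular, since $u_{\sigma*\mu_0}\ge\max\{u_\sigma,-1/2\}$. The difference $u_{\nu'}-u_{\mu'}$ is at least $s(A-1/2)$ on $F$, and at least $(1-s)(\psi+\kappa)$ on $\supp\psi\setminus F$. Both bounds exceed $\psi$ for large $A$. The Cauchy--Schwarz inequality for the logarithmic energy gives $\int u_\sigma\,d\mu=O(\sqrt A)$. Hence $\Sigma(\mu')\to\Sigma(\mu)$, and the cost converges.
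\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

We begin with exponential tightness. Consider the functions $h\ge0$ such that $\Delta h\ge-2\pi m$ for some $m\in\mathcal P(\C)$, and $\int_{B_L}h\le A+L^2$ for all $L\ge1$. They form a relatively compact subset of $L^1_\loc$. Indeed, adding to $h$ the potential of $m|_{B_L}$ gives an $L^1$-bounded family of subharmonic functions inside $B_L$, and these potentials themselves are relatively compact in $L^1_\loc$. By \eqref{e.tail} and \eqref{e.Sh}, $h_X$ lies in this set except with probability $\exp(-(2A/\pi+o(1))N^2)$. The measures $\mu_G$ are exponentially tight because $\int|z|^2d\mu_G\le\|G\|_2^2/N$.

The set of pairs $(\mu,h)$ with $h\ge0$ and $\Delta h\ge-2\pi\mu$ is closed and contains every $(\mu_X,h_X)$. By Fatou's lemma, both rate functions are thus lower semicontinuous. It now suffices to prove local upper and lower bounds \cite[Lemma 1.2.18, Theorem 4.1.11]{DZ}.

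For the upper bound we need only consider $(\mu,h)$ in that closed set. Given $m<\int h\le\infty$, choose $L$ with $\int_{B_L}h>m$. The set $O:=\{h':\int_{B_L}h'>m\}$ is a neighborhood of $h$. By \eqref{e.Sh} and Proposition~\ref{p.up}, uniformly in $\lambda$,
\[
\P_\lambda[h_X\in O,\ \|X\|<N]\le\exp\big(-\tfrac2\pi mN^2+O(N\log N)\big).
\]
This is the upper bound in (i). Integrating over the eigenvalues and using the LDP of \cite{HP} gives the upper bound in (ii).

The lower bound in (i) follows from Lemma~\ref{l.app}(a) and Proposition~\ref{p.low}, in which $a$ may be taken arbitrarily large.

For (ii), Lemma~\ref{l.app}(b) lets us assume that $\mu$ is supported in $B_{a-1}$ and $\I[\mu]<\infty$. We recall from the usual proof of the LDP that there are sets $A_N\subseteq B_a^N$, on which the empirical measures converge uniformly to $\mu$, such that
\begin{equation}\label{e.AN}
\P[\text{the eigenvalues of $G$ lie in }A_N]\ge\exp\big(-(\I[\mu]+o(1))N^2\big).
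\end{equation}
To see this, mollify $\mu$ radially, which increases $\Sigma$, and sample $N$ points from the result. By the law of large numbers, the configurations with nearly the right empirical measure and energy have Lebesgue measure $e^{-O(N)}$ at least. The eigenvalue density is $e^{3N^2/4+o(N^2)}\Vd(\lambda)e^{-N|\lambda|^2}$, and a diagonal argument gives \eqref{e.AN}. The lower bound in (i) holds along every sequence $\lambda^N\in A_N$, hence uniformly on $A_N$. Multiplying it by \eqref{e.AN} proves (ii). \qed

\subsection{Proof of Theorem~\ref{T2}}

\emph{The limit.} Take a regular pair as in Lemma~\ref{l.app}(c), with $\I[\mu]<\infty$. Choose $a$ so that $B_{a-1}$ contains its supports and that of $\psi$. Apply \eqref{e.desc} with $f=u_\nu-\psi$ on $\supp\psi$. For large $N$, it shows that $u_\nu-u_{\mu_X}>\psi$ there whenever the eigenvalues of $X$ lie in $A_N$. By \eqref{e.point}, Proposition~\ref{p.low} and \eqref{e.AN},
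\begin{equation}\label{e.lowpsi}
\liminf N^{-2}\log\P[h_G\ge\psi]\ge-\cR(\psi).
\end{equation}

Let $\mathcal F$ be the closure of the set of pairs $(\mu_X,h_X)$, over matrices of all sizes with $h_X\ge\psi$. We claim that $h\ge\psi$ q.e.\ for each $(\mu,h)\in\mathcal F$. Let $(\mu_{X_k},h_{X_k})\to(\mu,h)$, and let $\chi$ be a continuous cutoff equal to $1$ on a large open disk $B$. Let $u_k$ and $u$ be the potentials of $\chi\mu_{X_k}$ and $\chi\mu$. The functions $v_k:=u_k+h_{X_k}$ are subharmonic in $B$, satisfy $v_k\ge u_k+\psi$, and converge in $L^1(B)$ to the subharmonic representative $v$ of $u+h$. The sub-mean inequality gives $v\ge\limsup v_k$. By the lower envelope theorem, $v\ge u+\psi$ q.e.\ in $B$, as claimed.

Theorem~\ref{T1}(ii), applied to $\mathcal F$, now gives the upper bound matching \eqref{e.lowpsi}. It follows that the infimum of the good rate function on $\mathcal F$ equals $\cR(\psi)$, so \eqref{e.R} has a minimizer. The constraints in \eqref{e.R} are convex, $\int h$ is linear, and $\I$ is strictly convex. Hence $\widehat\mu$ is unique. For an open set $O\ni\widehat\mu$, the minimum of the rate on $\mathcal F\cap\{\mu\notin O\}$ exceeds $\cR(\psi)$. This proves the conditional convergence.

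\smallskip
\emph{A dual bound.} Let $\phi\le|z|^2$ be subharmonic, and suppose that $\gamma:=\Delta\phi/(4\pi)$ locally has finite energy. For a pair as in Lemma~\ref{l.app}(c) with $\I[\mu]<\infty$, the function $u_\nu-u_\mu\ge\psi$ has compact support. Therefore
\begin{equation}\label{e.chain}
\int|z|^2\,d\nu\ge\int\phi\,d\nu=\int\phi\,d\mu+2\int(u_\nu-u_\mu)\,d\gamma\ge\int\phi\,d\mu+2\int\psi\,d\gamma .
\end{equation}
Consequently, with the infimum over compactly supported $\mu\in\mathcal P(\C)$ of finite energy,
\begin{equation}\label{e.dual}
\cR(\psi)\ge2\int\psi\,d\gamma+\inf_\mu\Big(\int\phi\,d\mu-\Sigma(\mu)\Big)-\frac34 .
\end{equation}
If $\gamma$ is a compactly supported probability measure of finite energy, take $\phi=2u_\gamma-\sup(2u_\gamma-|z|^2)$. Since $2\int u_\gamma\,d\mu-\Sigma(\mu)\ge\Sigma(\gamma)$, we get
\begin{equation}\label{e.dualZ}
\cR(\psi)\ge2\int\psi\,d\gamma-\Z[\gamma].
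\end{equation}
This is trivial if $\gamma$ has infinite energy.

\smallskip
\emph{Two coupled obstacle problems.} Now let $\supp\psi\subseteq B_r$ and $\psi\le t_0$. Give $H:=H^1_0(D)$ the inner product $\langle f,g\rangle:=\frac1{2\pi}\int\nabla f\cdot\nabla g$, and use quasi-continuous representatives. The function $w_0:=(1-|z|^2)/2$ satisfies $\langle w_0,f\rangle=\int f\,d\mu_0$. For $w\in H$, project $w-w_0$ onto the cone of nonnegative functions. This gives the decomposition
\[
w-w_0=g+v,\qquad g\ge0,\qquad\Delta v\ge0,\qquad\langle g,v\rangle=0 .
\]
The functional $\Phi(w):=2\langle w_0,w\rangle+\|g\|_H^2$ is convex and differentiable, with gradient $2(w_0+g)$. If $w\ge0$ then $\langle v,w\rangle\le0$, which gives $\|v\|_H\le\|w_0\|_H$. So $\Phi$ is coercive on $\{w\ge\psi\text{ q.e.}\}$ and has a minimizer there. From now on $w$ denotes this minimizer. Let $\chi\in C_c^\infty(D)$ be a fixed cutoff equal to $1$ on $B_r$. For small $t_0$ the function $t_0\chi-w_0$ is subharmonic, so
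\begin{equation}\label{e.small}
\|g\|_H^2\le\Phi(w)\le\Phi(t_0\chi)=2t_0\langle w_0,\chi\rangle .
\end{equation}

Define in $D$
\[
\mu:=\mu_0-\frac{\Delta g}{2\pi},\qquad\nu:=\frac{\Delta v}{2\pi}=\mu+\frac{\Delta w}{2\pi}.
\]
Minimality says that $\langle w_0+g,\widetilde w-w\rangle\ge0$ for all $\widetilde w\ge\psi$. Thus $\mu$, like $\nu$, is a nonnegative measure in $H^{-1}(D)$. Taking the infimum over smooth $\widetilde w\ge\psi$ gives $\int w\,d\mu\le\int\psi\,d\mu$. Together with $\langle g,v\rangle=0$, this yields
\begin{equation}\label{e.comp}
w=\psi\quad\mu\text{-a.e.},\qquad g=0\quad\nu\text{-a.e.}
\end{equation}

Let $O\subseteq D$ be an open set on which $\psi$ equals a constant $\tau$, and let $0\le\varphi\in C_c^\infty(O)$. The function $\varphi_s:=\min\{\varphi,(w-\tau)/s\}$, extended by zero outside $O$, vanishes $\mu$-a.e. So $\langle w,\varphi_s\rangle=-\int\varphi_s\,d\nu\le0$. Drop the nonnegative contribution of the set where $\varphi_s=(w-\tau)/s$, and let $s\downarrow0$. Since $\nabla w=0$ a.e.\ on $\{w=\tau\}$, we find $\langle w,\varphi\rangle\le0$. Thus $w$ is subharmonic in $O$, that is, $\mu\le\nu$ there.

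By \eqref{e.comp} it follows that $g=0$ $\mu$-a.e.\ in $O$. The same argument, with the test function $\min\{\varphi,g/s\}$, now gives $\Delta g\ge2\cdot\one_{\{g>0\}}$ in $O$. Also $\Delta g\le2$, because $\mu\ge0$. Hence $g\in W^{2,2}_\loc(O)$, and $\Delta g=0$ a.e.\ on $\{g=0\}$. We conclude that
\begin{equation}\label{e.obst}
\Delta g=2\cdot\one_{\{g>0\}},\qquad d\mu=\tfrac1\pi\one_{\{g=0\}}\,dx\qquad\text{in }O .
\end{equation}

Take $O=\{r<|z|<1\}$. If $g(z_0)>0$, the maximum principle applied to $g-|z-z_0|^2/2$ shows that $g$ reaches $s^2/2$ on any closed disk in $O$ of radius $s$ about $z_0$. This is the standard nondegeneracy property \cite{C}. On the other hand, $g$ is subharmonic in $O$, so by \eqref{e.small} it is $O(\sqrt{t_0})$ on compact subsets of $O$. For small $t_0$, therefore, $g$ vanishes on an annulus around the circle $|z|=(1+r)/2$. On that annulus $\mu=\mu_0$, so $w=0$ there by \eqref{e.comp}. By the maximum principle, $g$ and $w$ also vanish between the annulus and $\partial D$.

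\smallskip
\emph{Proof of \textup{(a)} and \textup{(b)}.} Extend $g$ and $w$ by zero. Then $\mu$ is a probability measure, $u_\mu=u_{\mu_0}-g$ and $w\in\cH(\mu)$. We have $2u_{\mu_0}-|z|^2\le-1$, with equality on $D$. Hence $\sup(2u_\mu-|z|^2)=-1$, and expanding the energy around $\mu_0$ gives
\[
\I[\mu]=\|g\|_H^2,\qquad\Z[\mu]=\|g\|_H^2+2\langle w_0,g\rangle .
\]
By \eqref{e.comp} and $\langle g,v\rangle=0$,
\[
\int\psi\,d\mu=\langle w_0+g,w\rangle=\langle w_0,w\rangle+\langle w_0,g\rangle+\|g\|_H^2 .
\]
Therefore
\[
2\int\psi\,d\mu-\Z[\mu]=\Phi(w)=\I[\mu]+\J_\mu[w]\ge\cR(\psi).
\]
Comparing with \eqref{e.dualZ}, we see that equality holds and $\mu=\widehat\mu$. The maximizer is unique because $\Z$ is strictly convex. This proves (a).

If $\psi=t\one_K$, then \eqref{e.obst} holds in $D\setminus\partial K$, which gives the first claim in (b). Suppose that $\mu(\partial K)=0$. Then $0=\int g\,d\mu\ge\|g\|_H^2$, so $\mu=\mu_0$. By \eqref{e.comp}, $w=t\one_K$ almost everywhere. A function in $H$ with only two values is zero. Since $w\ge t$ q.e.\ on $K$, the set $K$ has capacity zero. \qed

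\subsection{Proof of Theorem~\ref{T3}}

If $|\Lambda_\ep(G)|\ge|K|$, then $S(G)\ge|K|\log(1/(eN\ep))$. So \eqref{e.tail} gives the upper bound for both events. It remains to bound $\P[K\subseteq\Lambda_\ep(G)]$ from below. We do so by applying Proposition~\ref{p.low} to many independent diagonal blocks.

Let $Q$ be the closed square of area $\pi$ centered at $0$, and let $\mu_Q$ be the uniform probability measure on it. Fix a small $\eta>0$. There is $\chi\in C_c^\infty(\C)$, nonnegative and subharmonic outside $Q$, such that
\[
\chi\ge1-\eta\ \text{ near }Q,\qquad\int\chi\le\pi+\eta .
\]
To construct it, let $g_Q$ be the Green function of $\C\setminus Q$ with pole at infinity, extended by zero. Take $(1-Ag_Q(z/s))_+$, first with $A$ large and then with $s<1$ close to $1$, and mollify. Fix $t>0$ so small that $\nu:=\mu_Q+\frac t{2\pi}\Delta\chi\ge0$. Then $(\mu_Q,\nu)$ is a regular pair, with $u_\nu-u_{\mu_Q}=t\chi$.

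Set $m:=\log(1/\ep)/(t(1-3\eta))$, so that $\log N\ll m\ll N$. Tile the plane by squares of area $\pi m/N$. Let $Q_j$, with centers $z_j$, be the tiles that meet $K$. Their number is $(1+o(1))N|K|/(\pi m)$. The eigenvalues of $G$ form a determinantal process whose intensity is $(1+o(1))N/\pi$, uniformly on compact subsets of $D$. The number of eigenvalues in any set is thus a sum of independent Bernoulli variables \cite[Theorem 4.5.3]{HKPV}.

Apply Bernstein's inequality and a union bound to finer and finer subdivisions of the tiles, using $m\gg\log N$. With probability tending to $1$, the following holds uniformly in $j$. The tile $Q_j$ contains $m_j=(1+o(1))m$ eigenvalues, and their images under $z\mapsto\sqrt{N/m_j}\,(z-z_j)$ have empirical measure converging to $\mu_Q$.

Condition on such eigenvalues, and order them tile by tile. Under $\P_\lambda$, the corresponding diagonal blocks $X_j$ are independent. Each $\widetilde X_j:=\sqrt{N/m_j}\,(X_j-z_j)$ follows the triangular model in dimension $m_j$. Use Proposition~\ref{p.low}, \eqref{e.point} and \eqref{e.desc}. Uniformly in $j$, with probability at least
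\[
\exp\big(-(\tfrac2\pi t(\pi+\eta)+o(1))m^2\big),
\]
we have $h_{\widetilde X_j}\ge t(1-2\eta)$ on the image of $Q_j$. The resolvent of $X_j$ is a diagonal block of the resolvent of $X$. So on this event
\[
\|(z-X)^{-1}\|\ge\|(z-X_j)^{-1}\|\ge e^{m_jt(1-2\eta)}\ge1/\ep\qquad(z\in Q_j).
\]
Multiplying over $j$ gives
\[
\log\P[K\subseteq\Lambda_\ep(G)]\ge-(1+o(1))\,\frac{1+\eta/\pi}{1-3\eta}\cdot\frac2\pi|K|N\log\frac1\ep .
\]
Letting $\eta\to0$ finishes the proof. \qed

\section{An example: a disk in the pseudospectrum}\label{s.ex}

We solve \eqref{e.R} for $\psi=t\one_{B_r}$, with no restriction on $r,t>0$. For $1<\beta<e$, let $\alpha\in(0,1)$ be the solution of
\[
\alpha(1-\log\alpha)=\beta(1-\log\beta),
\]
and for $\beta\ge e$ let $\alpha=0$. Define
\[
\mathcal A:=\{\alpha r^2<|z|^2<\beta r^2\},\qquad\theta:=\mu_0(\mathcal A).
\]
The number $\theta$ is continuous and nondecreasing in $\beta$, and runs from $0$ to $1$. So there is exactly one $\beta>1$ with $\theta\log\beta=2t$, and we fix it. Write $\sigma_s$ for the uniform probability measure on $\partial B_s$.

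\begin{prop}\label{p.disk}
For $\psi=t\one_{B_r}$,
\[
\widehat\mu=\mu_0|_{\C\setminus\mathcal A}+\theta\sigma_r,\qquad\cR(\psi)=\I[\widehat\mu]+\theta(\beta-1)r^2 .
\]
In particular,
\[
\cR(\psi)=\begin{cases}
r^4\Big(\frac12(\beta^2\log\beta-\alpha^2\log\alpha)+\frac14(\beta-\alpha)(\beta-3\alpha)\Big)&\text{if }\beta r^2\le1,\\[4pt]
r^2e^{2t}-\log r-\frac34&\text{if }t\ge\max\{\frac12,\log\frac1r\}.
\end{cases}
\]
\end{prop}

Thus eigenvalues collect on the boundary circle, as in \cite{ASZ}, but here a gap opens on both sides of it. When $\beta r^2\le1$, the measure $\widehat\mu$ is, up to scaling and restriction to $D$, the limit found in \cite{GN} for zeros of the Gaussian entire function conditioned on $\beta$ times the expected number in a disk.

\begin{proof}[Proof of Proposition~\ref{p.disk}]
Let $\mu:=\mu_0|_{\C\setminus\mathcal A}+\theta\sigma_r$ and $\nu:=\mu_0|_{\C\setminus\mathcal A}+\theta\sigma_{r\sqrt\beta}$. The function $h:=u_\nu-u_\mu\in\cH(\mu)$ equals $\frac\theta2\log\beta=t$ on $B_r$, and vanishes for $|z|^2\ge\beta r^2$. So $(\mu,h)$ is a competitor in \eqref{e.R}. By the identity \eqref{e.mom}, which holds for this pair too, its cost is $\I[\mu]+\theta(\beta-1)r^2$.

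To prove optimality we use \eqref{e.dual}. With $s:=|z|^2/r^2$, let $\phi:=r^2f(s)$, where
\[
f(s):=\begin{cases}
\beta-\beta\log\beta+\alpha\log s&\text{if }\alpha\le s\le1,\\
\beta-\beta\log\beta+\beta\log s&\text{if }1\le s\le\beta,\\
s&\text{otherwise},
\end{cases}
\]
and $\alpha\log s$ is read as $0$ if $\alpha=0$. As functions of $\log s$, the first two pieces are the tangent lines to $s$ at $\alpha$ and at $\beta$. If $\alpha=0$, the first piece is instead a nonpositive constant. Hence $\phi\le|z|^2$, with equality $\nu$-a.e. The measure $\gamma=\Delta\phi/(4\pi)$ consists of the density $1/\pi$ on $\C\setminus\mathcal A$ together with $(\beta-\alpha)r^2\sigma_r$. In particular $\phi$ is subharmonic and $h=\psi$ on $\supp\gamma$. So every step of \eqref{e.chain} is an equality for $(\mu,\nu)$.

The measure $\mu$ is the innermost unit of mass of $\gamma$. Therefore $\phi-2u_\mu$ is radial and subharmonic, constant on a closed disk containing $\supp\mu$, and nondecreasing outside it. It follows that $\mu$ attains the infimum in \eqref{e.dual}. The right side of \eqref{e.dual} thus equals the cost of $(\mu,h)$, and so $\mu=\widehat\mu$.

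If $\beta r^2\le1$, then $\theta=(\beta-\alpha)r^2$, and $\I[\widehat\mu]$ is the energy of the radial signed measure $\widehat\mu-\mu_0$:
\[
\I[\widehat\mu]=\frac{r^4}2\Big(\int_\alpha^1(s-\alpha)^2\,\frac{ds}s+\int_1^\beta(\beta-s)^2\,\frac{ds}s\Big).
\]
Evaluating the integrals gives the first formula. If $t\ge\max\{\frac12,\log\frac1r\}$, then $\beta=e^{2t}$, $\theta=1$ and $\widehat\mu=\sigma_r$, which gives the second.
\end{proof}

\end{document}
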